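\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ann}{\mathsf{ann}}
\newcommand{\gain}{\mathsf{gain}}

\title{Geometric Many-to-Many Matching in $O(n\log n)$ Time\\ by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ colored points in $\mathbb{R}^d$, \emph{geometric many-to-many matching} asks for a set of edges of minimum total length that covers every point, where an edge may only join points of different colors.
Bandyapadhyay and Xue (SoCG 2024) showed that a $(1+\eps)$-approximation can be found in $O_\eps(n\log n)$ time, in any fixed dimension and under any $L_p$-norm.
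Their proof passes through two shifting reductions and fixed-dimension integer programming.
We give a short proof of the same theorem that needs none of these.
We group the points once, each at the scale of its distance to the other colors, and run local search on the resulting graph, which has bounded degree.
The only geometric result used without proof is the classical construction of a spanner, which supplies approximate nearest neighbors.
\end{abstract}

\section{Introduction}

Matching problems on point sets are among the basic optimization problems of computational geometry.
The underlying graph has quadratically many edges, so a fast algorithm has to use the geometry to avoid looking at most of them.
This paper concerns \emph{many-to-many matching}, or \emph{edge cover}, in which every point must be an endpoint of at least one chosen edge.

The geometric problem goes back to Eiter and Mannila~\cite{EM97}, who used it to compare two point sets.
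For two colors, Colannino et al.~\cite{Col07} solved it on the line in $O(n\log n)$ time.
In the plane, Bandyapadhyay, Maheshwari and Smid~\cite{BMS21} gave a near-quadratic exact algorithm and an approximation scheme whose running time is roughly $n^{3/2}$.
Park and Oh~\cite{PO26} recently obtained a subquadratic exact algorithm for bounded integer coordinates.

The first near-linear approximation scheme beyond the line is due to Bandyapadhyay and Xue~\cite{BX24}.
It runs in $O_\eps(n\log n)$ time\footnote{The notation $O_\eps(\cdot)$ suppresses factors that depend on $\eps$ and on the fixed parameters $d$ and $p$.} for any fixed dimension and any number of colors.
It first separates the distance scales by a shifting argument, then cuts space into boxes by a second shifting argument, and finally solves an integer program in each box.
An, Oh and Xue~\cite{AOX25} went on to treat doubling metrics and points with demands.
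Oh, Park and Song~\cite{OPS26} gave a randomized $n\cdot\mathrm{poly}(\log n,1/\eps)$-time scheme for the more general problem of bipartite matching with arbitrary penalties.
It yields another route to the two-color case, through randomized split-trees and a data structure for augmenting paths.
These developments suggest asking how much machinery the original theorem requires.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textbf{Question:} Is there an elementary $O_\eps(n\log n)$-time approximation scheme for geometric many-to-many matching?
\end{tcolorbox}

We show that one round of rounding to grids, followed by local search, is enough.

\subsection{Our results}

We work in the full colored setting of~\cite{BX24}.
For a set $S$ of colored points, let $E(S)$ consist of the unordered pairs of points that have different colors.
The number of colors is arbitrary, so the graph $(S,E(S))$ need not be bipartite.

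\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
{\sc Geometric Many-to-Many Matching}\\
\textbf{Input:} $n$ colored points $S$ in $\mathbb{R}^d$, with at least two colors present.\\
\textbf{Goal:} Among the subsets of $E(S)$ that have an edge at every point of $S$, find one of least total $L_p$-length.
\end{tcolorbox}

Our contribution is a new proof of the following theorem.

\begin{theorem}[Bandyapadhyay and Xue~\cite{BX24}]\label{thm-main}
Fix $d\ge1$ and $p\ge1$.
For every $\eps>0$, a deterministic algorithm computes a $(1+\eps)$-approximate solution to geometric many-to-many matching in $\mathbb{R}^d$ under the $L_p$-norm in $O_\eps(n\log n)$ time.
\end{theorem}

Several ideas are taken from earlier work.
From~\cite{BX24} we keep the use of approximate nearest-neighbor distances as penalties, the insight that edges between very different scales hardly matter, and the device of only counting the edges between small grid cells.
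The passage from edge covers to maximum-weight matchings is folklore, and Huang and Pettie~\cite{HP22} showed that it preserves approximation.
That a matching with no good short augmentation is nearly optimal is also well known; see Pettie and Sanders~\cite{PS04}.
Accepting only improvements above a threshold is the usual way to make local search terminate quickly.
We prove all the statements of this kind that we need.

What we add is the observation that the instance never has to be split into subproblems.
If the penalties are set slightly \emph{below} the nearest-neighbor distances, the cells of all scales together form a single graph of bounded degree.
Local search on the edge counts of this graph takes linear time.
This removes both shifting reductions and the integer program, and it makes a separate treatment of approximate neighbors or of other norms unnecessary.

\paragraph{Organization.}
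Section~\ref{sec-pre} fixes notation and computes approximate nearest neighbors.
Section~\ref{sec-algo} proves Theorem~\ref{thm-main}, and Section~\ref{sec-conclusion} closes with two questions.

\section{Preliminaries}\label{sec-pre}

\paragraph{Basic notations.}
We write $|uv|$ for the $L_p$-distance between points $u$ and $v$.
Points of $S$ may share a location.
A \emph{cover} is a feasible solution, and $\opt$ is the least total length of a cover.
A \emph{matching} is a set of vertex-disjoint edges of $E(S)$, and $\triangle$ denotes symmetric difference.
We use the real RAM, with distances, logarithms and floors evaluated in constant time, as in the grid computations of~\cite{BX24}.

\paragraph{Foreign neighbors.}
Following~\cite{BX24}, we call $v\in S$ a \emph{foreign neighbor} of $u\in S$ if their colors differ.
We find close foreign neighbors using a spanner.

\begin{fact}[Vaidya~\cite{Vai91}]\label{fact-spanner}
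Given $n$ points in $\mathbb{R}^d$ and $0<\delta\le1$, one can build in $O(n\log n+n\delta^{-d}\log(1/\delta))$ time a graph on these points with $O(n\delta^{-d})$ edges, in which any two points $u,v$ are joined by a path of $L_p$-length at most $(1+\delta)|uv|$.
\end{fact}

To allow coinciding points, keep one point per location and attach the others to it by edges of length zero.
The next lemma is obtained in~\cite{BX24} from a dynamic data structure; one shortest-path computation also suffices.

\begin{lemma}\label{lem-ann}
In $O_\delta(n\log n)$ time one can find, for every $u\in S$, a foreign neighbor $\ann(u)$ such that $|u\,\ann(u)|\le(1+\delta)|uv|$ for all foreign neighbors $v$ of $u$.
\end{lemma}
\begin{proof}
In the graph of Fact~\ref{fact-spanner}, replace each edge $(a,b)$ whose endpoints have different colors by two edges of length $|ab|$: one from $a$ to a new copy of $b$, and one from $b$ to a new copy of $a$.
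Run Dijkstra's algorithm once, with all the copies as sources, and let $\ann(u)$ be the point whose copy is closest to $u$.
A path from $u$ keeps the color of $u$ until it ends at a copy, so $\ann(u)$ is foreign.
For any foreign $v$, the spanner path from $u$ to $v$, stopped at its first foreign point, gives a path from $u$ to a copy of length at most $(1+\delta)|uv|$.
The triangle inequality finishes the proof.
\end{proof}

\paragraph{Grids.}
The grid of \emph{cell-size} $s$ consists of the cells $\prod_{i=1}^d[t_is,(t_i+1)s)$ with $t\in\mathbb{Z}^d$.
Under every $L_p$-norm, a cell has diameter at most $ds$.

\section{The approximation scheme}\label{sec-algo}

Assume $\eps\le1$, and set $k=\lceil22/\eps\rceil$ and $\delta=1/k$.
Apply Lemma~\ref{lem-ann}.
The \emph{penalty} $\phi(u)$ of a point $u$ is $|u\,\ann(u)|/(1+\delta)^2$ rounded down to an integer power of $1+\delta$; it is $0$ if $|u\,\ann(u)|=0$.
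For every foreign neighbor $v$ of $u$, we then have
\begin{equation}\label{eq-phi}
(1+\delta)\,\phi(u)\le|uv|
\qquad\text{and}\qquad
|u\,\ann(u)|\le(1+\delta)^3\phi(u).
\end{equation}
Let $\Phi=\sum_{u\in S}\phi(u)$.
The \emph{gain} of an edge is $\gain(u,v)=\phi(u)+\phi(v)-|uv|$, and the gain of a matching is the sum of the gains of its edges.
Thus $\Phi-\gain(M)$ is the length of $M$ plus the penalties of the points that $M$ leaves unmatched.

\begin{lemma}\label{lem-cover}
We have $\Phi\le2\,\opt$, and some matching $M^*$ satisfies $\Phi-\gain(M^*)\le\opt$.
Moreover, any matching $M$ extends in $O(n)$ time to a cover of length at most $(1+\delta)^3(\Phi-\gain(M))$.
\end{lemma}
\begin{proof}
Take an optimal cover $E^*$, and let each point $u$ choose an edge of $E^*$ incident to it.
This edge has length at least $\phi(u)$ by~\eqref{eq-phi}, and no edge is chosen more than twice.
Hence $\Phi\le2\,\opt$.
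Let $M^*$ be a maximal matching inside $E^*$.
No edge of $E^*$ joins two unmatched points, so the edges chosen by the unmatched points are distinct, and they lie outside $M^*$.
Hence $\Phi-\gain(M^*)\le\opt$.
For the last claim, add the edge $(u,\ann(u))$ for every $u$ left unmatched by $M$, and use~\eqref{eq-phi}.
\end{proof}

It therefore suffices to maximize the gain up to an additive error of $O(\delta\Phi)$.
Section~\ref{sec-reduce} moves this task to a graph of bounded degree, Section~\ref{sec-solve} solves it there, and Section~\ref{sec-together} adds up the errors.

\subsection{Reduction to bounded degree}\label{sec-reduce}

A \emph{cluster graph} $H$ has as its vertices disjoint nonempty subsets of $S$, called \emph{clusters}, each of a single color.
Each edge $AB$ of $H$ joins clusters of different colors and carries a weight $w(AB)>0$.
An edge $(u,v)\in E(S)$ is \emph{admissible} if $u\in A$ and $v\in B$ for some edge $AB$ of $H$, in which case its weight is $w(AB)$.
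A matching $M$ is admissible if all its edges are, and $w(M)$ denotes its total weight.
Let $W$ be the largest weight of an admissible matching.
This section proves the following.

\begin{lemma}\label{lem-reduce}
In $O_\eps(n\log n)$ time one can build a cluster graph $H$ of maximum degree $O_\eps(1)$ such that
\begin{enumerate}
\item[(i)] every admissible matching $M$ satisfies $w(M)\le\Phi$ and $w(M)\le\gain(M)+\delta\Phi$;
\item[(ii)] every matching $M$ satisfies $\gain(M)\le W+\delta\Phi$.
\end{enumerate}
\end{lemma}

The idea is to round each point on a grid that suits its own penalty.
Points of penalty $0$ belong to no cluster.
Two other points belong to the same cluster if they have the same penalty $a$ and lie in the same cell of the grid of cell-size $\delta a/d$.
Such a cluster has diameter at most $\delta a$, so by~\eqref{eq-phi} it has a single color.
Pick a representative $r_A$ in each cluster $A$.
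Join two clusters $A,B$ of different colors whenever $\gain(r_A,r_B)>0$, and set $w(AB)=\gain(r_A,r_B)$.

\begin{observation}\label{obs-degree}
$H$ has maximum degree $O(k^{2d+1}\log k)$ and can be built in $O_\eps(n\log n)$ time.
\end{observation}
\begin{proof}
Let $AB$ be an edge, and let $a=\phi(r_A)$ and $b=\phi(r_B)$.
By~\eqref{eq-phi},
\[
(1+\delta)\max\{a,b\}\le|r_Ar_B|<a+b,
\]
so $\delta\max\{a,b\}<\min\{a,b\}$, that is, $a/k<b<ka$.
Given $A$, this leaves $O(k\log k)$ powers of $1+\delta$ as candidates for $b$.
For each of them, $r_B$ lies within $a+b<(k+1)b$ of $r_A$ in every coordinate.
This leaves $O(k^{2d})$ candidates for the cell of $B$, since the cell-size is $b/(kd)$.
A cluster is determined by its penalty and its cell, which proves the degree bound.
To build $H$, sort the points by penalty and cell, and look up the candidates of each cluster by binary search.
\end{proof}

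It remains to check (i) and (ii).
If $u\in A$ and $v\in B$ have different colors, the diameter bound and the triangle inequality give
\begin{equation}\label{eq-round}
\bigl|\gain(u,v)-\gain(r_A,r_B)\bigr|\le\delta\,(\phi(u)+\phi(v)).
\end{equation}
Over the edges $(u,v)$ of a matching, the quantities $\phi(u)+\phi(v)$ add up to at most $\Phi$.
So (i) follows from $w(AB)\le\phi(u)+\phi(v)$ and~\eqref{eq-round}.
For (ii), consider an edge $(u,v)$ that is not admissible.
Either one endpoint has penalty $0$, and then $\gain(u,v)\le0$ by~\eqref{eq-phi}, or its clusters satisfy $\gain(r_A,r_B)\le0$.
In both cases $\gain(u,v)\le\delta(\phi(u)+\phi(v))$.
Using~\eqref{eq-round} for the other edges, we see that the admissible edges of any matching $M$ have total weight at least $\gain(M)-\delta\Phi$.
This proves Lemma~\ref{lem-reduce}.

\subsection{Solving the bounded-degree problem}\label{sec-solve}

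From here on, the geometry plays no role.

\begin{lemma}\label{lem-solve}
Given the graph $H$ of Lemma~\ref{lem-reduce}, one can find in $O_\eps(n)$ time an admissible matching $M$ with $w(M)\ge W-2\delta\Phi$.
\end{lemma}

We improve a matching along short alternating paths and cycles.
Since the points of a cluster are interchangeable, we only store how many edges run between each pair of adjacent clusters.
The \emph{profile} of an admissible matching is the vector $x\in\mathbb{Z}^{E(H)}$ in which $x_{AB}$ counts its edges between $A$ and $B$; the weight of the matching is $w\cdot x$.
An integer vector $x$ is a profile if and only if
\begin{equation}\label{eq-profile}
x\ge0\qquad\text{and}\qquad\textstyle\sum_{B:\,AB\in E(H)}x_{AB}\le|A|\quad\text{for every cluster }A.
\end{equation}
Indeed, given~\eqref{eq-profile}, we can go through the edges $AB$ of $H$ and pair $x_{AB}$ unused points of $A$ with $x_{AB}$ unused points of $B$.
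This takes $O_\eps(n)$ time.

A \emph{move} is a walk $e_1,\dots,e_m$ in $H$ with $1\le m\le4k$, together with a sign for each step.
It acts as the vector $z=\pm\mathbf{1}_{e_1}\pm\dots\pm\mathbf{1}_{e_m}$.
A move $z$ \emph{improves} a profile $x$ if $x+z$ is a profile and $w\cdot z\ge\delta\Phi/n$.
The algorithm is:
\begin{center}
\emph{Start from $x=0$. While some move $z$ improves $x$, replace $x$ by $x+z$.}
\end{center}

\begin{observation}\label{obs-time}
The algorithm can be run in $O_\eps(n)$ time.
\end{observation}
\begin{proof}
If $\Phi=0$, then $H$ is empty and there is nothing to do.
Otherwise at most $kn$ moves are applied, because each raises $w\cdot x$ by at least $\delta\Phi/n$ and $w\cdot x$ never exceeds $\Phi$.

As $H$ has degree $O_\eps(1)$, each cluster is visited by $O_\eps(1)$ moves, and all moves can be listed in $O_\eps(n)$ time.
By~\eqref{eq-profile}, whether a move improves the current profile $x$ depends only on the entries of $x$ on edges incident to the clusters it visits.
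So it can be tested in $O_\eps(1)$ time, and the answer can change only when we apply a move that shares a cluster with it.

Put all moves in a queue, and repeatedly remove one and test it.
If it improves $x$, apply it and enqueue the $O_\eps(1)$ moves that share a cluster with it, itself included.
The queue always contains every improving move, and it receives $O_\eps(n)$ entries in total.
\end{proof}

\begin{observation}\label{obs-local}
If no move improves the profile $x$ of an admissible matching $M$, then $w(M)\ge W-2\delta\Phi$.
\end{observation}
\begin{proof}
Let $N$ be an admissible matching of weight $W$.
The components of $M\triangle N$ are alternating paths and cycles.
Along each of them, number the edges of $N$ consecutively.
Split the numbered edges into $k$ classes by their numbers modulo $k$, and delete the lightest class from $N$.
The remaining matching $N'$ has weight $w(N')\ge W-W/k\ge W-\delta\Phi$.

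Let $P$ be a component of $M\triangle N'$.
The numbers on its $N'$-edges form at most two runs of consecutive integers (two can occur where the numbering of a cycle wraps around).
Each run avoids the deleted class and so has fewer than $k$ terms.
As $P$ alternates, it has at most $4k$ edges.
Replace the points of $P$ by their clusters, and give sign $+$ to the edges of $N'$ and sign $-$ to those of $M$.
The result is a move $z_P$, and $x+z_P$ is the profile of the admissible matching $M\triangle P$.
Since $z_P$ does not improve $x$, we must have $w\cdot z_P<\delta\Phi/n$.
There are at most $n$ components, so
\[
w(N')-w(M)=\sum_P w\cdot z_P\le\delta\Phi.\qedhere
\]
\end{proof}

Turning the final profile into a matching now proves Lemma~\ref{lem-solve}.

\subsection{Putting everything together}\label{sec-together}

Compute the penalties, build $H$, find $M$ by Lemma~\ref{lem-solve}, and extend $M$ to a cover by Lemma~\ref{lem-cover}.
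This takes $O_\eps(n\log n)$ time.
Let $M^*$ be as in Lemma~\ref{lem-cover}.
Applying Lemma~\ref{lem-reduce}(i), Lemma~\ref{lem-solve} and Lemma~\ref{lem-reduce}(ii) in turn gives
\[
\gain(M)\ \ge\ w(M)-\delta\Phi\ \ge\ W-3\delta\Phi\ \ge\ \gain(M^*)-4\delta\Phi.
\]
By Lemma~\ref{lem-cover}, $\Phi-\gain(M)\le\opt+4\delta\Phi\le(1+8\delta)\,\opt$, and the cover has length at most
\[
(1+\delta)^3(1+8\delta)\,\opt\ \le\ e^{11\delta}\,\opt\ \le\ e^{\eps/2}\,\opt\ \le\ (1+\eps)\,\opt.
\]
Theorem~\ref{thm-main} is proved.\qed

\paragraph{Dependence on $\eps$.}
Only the local search costs more than a polynomial in $1/\eps$ per point: it takes $2^{O(k\log k)}n$ time.
Although Theorem~\ref{thm-main} does not need this, the local search can be exchanged for a heavier tool.
Huang and Pettie~\cite{HP22} show how to find, in a weighted multigraph with $m$ edges, a $(1-\delta)$-approximate maximum-weight set of edges having degree at most $f(A)$ at each vertex $A$, in $O(m\,\alpha(m,n)\,\delta^{-1}\log\delta^{-1})$ time.
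Here $\alpha$ is the inverse Ackermann function.
Take $f(A)=|A|$, and replace each edge $AB$ of $H$ by $\min\{|A|,|B|\}$ parallel copies.
The feasible edge sets then correspond to the profiles, and $m\le k^{O(d)}n$ by Observation~\ref{obs-degree}.
We obtain a matching of weight at least $(1-\delta)W\ge W-\delta\Phi$, and the whole scheme runs in $(1/\eps)^{O(d)}\,n\log n$ time.
A bound polynomial in $1/\eps$ was asked for in~\cite{BX24}.
We claim no priority for it, since~\cite{AOX25}, whose full text we have not consulted, also improves on~\cite{BX24}.

\section{Conclusion and future work}\label{sec-conclusion}

We reproved the theorem of Bandyapadhyay and Xue from two elementary facts.
At the scales set by the penalties, the problem lives on a graph of bounded degree, and on such a graph local search is both fast and nearly optimal.

Two questions remain.
First, can a polynomial dependence on $1/\eps$ be reached, for any number of colors, by an argument as elementary as that of Section~\ref{sec-solve}?
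Second, our degree bound relies on the first inequality in~\eqref{eq-phi}, which fails for the arbitrary penalties considered in~\cite{OPS26}.
It would be interesting to know whether that problem also has a short deterministic solution.

\end{document}
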